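\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{Sharp Minimax Rates and Joint Adaptation for Individualized Thresholds in High Dimension with Binary Responses}
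\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of the $s$-sparse vector $\theta^*\in\RR^d$ for which $\sign(X-\theta^{*T}Z)$ best predicts a binary response $Y$. Under H\"older smoothness of order $\beta$, Feng, Ning and Zhao obtained the $\ell_2$ rate $(s\log d/n)^{\beta/(2\beta+1)}$. They assumed that a nonconvex empirical risk is restricted strongly convex, and they left open the problem of adapting to $s$ and $\beta$ together. We obtain the rate $(s\log(ed/s)/n)^{\beta/(2\beta+1)}$ without convexity and with only second moments of the covariates. The estimator starts from zero, reads each observation at most once and costs $O(nd)$ operations. For $\beta\ge1$ we prove a matching lower bound over the same class, for all $n$, $s$ and $d$. We then answer the adaptation question. If the population conditions hold in all directions, a polynomial-time estimator that knows neither $s$ nor $\beta$ attains the rate $\{(s\log(ed/s)+\log\log n)/n\}^{\beta/(2\beta+1)}$ at any fixed confidence level, and the $\log\log n$ term is necessary. If smoothness is imposed only in $O(s)$-sparse directions, as in the original formulation, every estimator loses a power of $n$. In the $\ell_1$ norm, a power of $n$ is lost in both settings.
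\end{abstract}

\section{Introduction}

Let $X$ be a continuous measurement, $Y\in\{-1,1\}$ a response and $Z\in\RR^d$ a vector of covariates. An individualized linear threshold predicts $Y=1$ when $X$ exceeds $\theta^TZ$. From $n$ independent observations with unknown law $P$, we wish to estimate the best such threshold,
\begin{equation}\label{eq:target}
\theta^*=\argmin_\theta R(\theta),\qquad R(\theta)=\EE\big[w(Y)\mathbf 1\{Y(X-\theta^TZ)<0\}\big].
\end{equation}
The weight $w$ is known and takes values in $(0,w_{\max}]$. The minimizer is assumed to be unique and to have at most $s$ nonzero entries. This formulation is due to \citet{FNZ}, abbreviated FNZ below. Two of its uses are the following.

\begin{example}[Clinical cut points]
Let $X$ be a biomarker or a change in a pain score, and let $w(y)=1/\PP(Y=y)$. Then $\theta^{*T}Z$ maximizes the sum of sensitivity and specificity among linear cut points. This covers the covariate-adjusted Youden index and the individualized minimal clinically important difference.
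\end{example}

\begin{example}[Binary response model]\label{ex:manski}
Let $Y=\sign(X-\theta^{*T}Z+\epsilon)$, where $\epsilon$ has median zero given $(X,Z)$. For constant $w$, the regression coefficient minimizes $R$. The empirical minimizer is the maximum score estimator of \citet{Manski}, and its smoothed version is due to \citet{Horowitz}.
\end{example}

FNZ follow the regularization path of an $\ell_1$ penalized smoothed empirical risk. Their main theorem bounds the $\ell_2$ error by a multiple of $(s\log d/n)^{\beta/(2\beta+1)}$, where $\beta$ measures the smoothness of the conditional density of $X$. It assumes restricted strong convexity (RSC) and restricted smoothness (RSM) of the empirical risk on a ball that is centered at zero and contains $\theta^*$. This assumption can fail in very simple models.

\medskip
\noindent{\bf A toy example.} In Example \ref{ex:manski}, let $(X,Z,\epsilon)$ be standard Gaussian and $w\equiv2$. Then
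\[
R(\theta)=\frac2\pi\arccos\frac{1+\theta^T\theta^*}{\sqrt{(1+\norm\theta_2^2)(2+\norm{\theta^*}_2^2)}}.
\]
Suppose that $\norm{\theta^*}_2>1$ is fixed and that $\theta^*_j=0$ for some $j$. For $\norm{\theta^*}_2^{-2}<c<1$, the numerator is a negative constant on the line $t\mapsto-c\theta^*+te_j$. Along this line, $R$ therefore has a strict maximum at $t=0$. The law of large numbers at three points of the line shows that RSC fails with probability tending to one, as $n$ grows and the bandwidth tends to zero. Our results cover this model for any fixed value of $\norm{\theta^*}_2$; see Appendix \ref{app:verify}.

\subsection{Main contributions}

Our first contribution is a sharper upper bound under weaker assumptions (Theorem \ref{thm:upper}). Convexity of the empirical risk is replaced by a condition that compares the population gradient at $\theta$ with the single vector $\theta-\theta^*$. The covariates need only have bounded second moments. We attain the rate
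\[
\big(s\log(ed/s)/n\big)^{\beta/(2\beta+1)}
\]
at a total cost comparable to one evaluation of the full-sample gradient.

The second contribution is a lower bound of the same order over the same class, for all $n$, $s$, $d$ and $\beta\ge1$ (Theorem \ref{thm:lower}). The previous lower bound requires $\beta>1$ and $n\gtrsim s^{(4\beta-1)/(2\beta-2)}\log(d/s)$. We remove this restriction by letting the width of the perturbation depend on the covariate.

The third contribution answers the question of FNZ on adaptation when both $s$ and $\beta$ are unknown. When the population conditions hold in every direction, the $\ell_2$ price of adaptation is exactly an additive $\log\log n$ next to $s\log(ed/s)$ (Theorems \ref{thm:adapt} and \ref{thm:loglog}). In particular, there is no loss of rate when $d\ge\log n$. Over the parameter spaces of FNZ, which constrain only sparse directions, joint adaptation costs a power of $n$. The same is true of the $\ell_p$ loss with $p<2$, even when all directions are constrained (Theorem \ref{thm:impossible}).

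\subsection{Related works}

The closest work is FNZ; our detailed comparisons refer to its 2019 arXiv version. \citet{Duan} extend that method to active subsampling. They also work under RSC, and they adapt to $s$ and to $\beta$ separately. \citet{Chen} refine an initial estimator in a distributed setting and reach the rate $\sqrt s(\log d/n)^{\beta/(2\beta+1)}$. \citet{MBR} study the unsmoothed maximum score estimator under a margin condition. Their upper and lower bounds in the sparse regime differ by a logarithmic factor, and the estimator minimizes the empirical 0-1 loss.

Several of our tools are borrowed. Iterative hard thresholding was developed by \citet{BD} and \citet{JTK}. \citet{LLC} combined it with sample splitting and coordinatewise median-of-means gradients for strongly convex population risks. Algorithm \ref{alg} is their scheme, applied to the smoothed loss and run with growing batches, a device familiar from \citet{FS}. Work on noisy halfspaces shows that gradients localized near the decision boundary lead toward a linear Bayes rule without convexity \citep{DKTZ,ZSA,ZL}. Proposition \ref{prop:verify} is a version of that observation.

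Our adaptive estimator selects a candidate by pairwise tests, as in \citet{Birge} and \citet{LM}. Each test scans the bandwidths in the spirit of \citet{Lepski}. Adaptation at a fixed confidence level was studied for linear functionals by \citet{CL}, and an iterated logarithm is known to be the price of adaptation in testing \citep{Spokoiny}.

\subsection{Organization}

Section \ref{sec:method} defines the estimator. Section \ref{sec:theory} gives the upper and lower bounds, and Section \ref{sec:adapt} treats adaptation. Section \ref{sec:proofs} proves the minimax results. The appendices contain the remaining proofs and verify the assumptions for binary response models.

\subsection{Notation}

For $v\in\RR^d$ and $S\subset\{1,\dots,d\}$, the vector $v_S$ agrees with $v$ on $S$ and vanishes elsewhere. We put $\norm v_{(m)}=\max_{|S|\le m}\norm{v_S}_2$. A radius $r>0$ is fixed throughout, and
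\[
\Omega_m=\{\theta:\norm\theta_2\le r,\ \norm\theta_0\le m\}.
\]
Given $\beta>0$, let $l=\lceil\beta\rceil-1$ and $\lambda(\beta)=\beta/(2\beta+1)$. For $1\le s\le d$ and $p\in[1,2]$, define
\[
\psi_p(s,\beta)=s^{1/p-1/2}\Big(1\wedge\frac{s\log(ed/s)}n\Big)^{\lambda(\beta)}.
\]
The standard normal density is $\varphi$. Positive constants $c,C$, and those hidden in $\lesssim$ and $\asymp$, may depend on $\beta$, $r$, $w_{\max}$, the kernel and the constants in the assumptions. They do not depend on $n$, $s$, $d$, the moment order $q$ or the confidence level.

\section{Methodology}\label{sec:method}

\subsection{Smoothed surrogate loss and its gradient}

Let $f(x|z)$ be the conditional density of $X$ given $Z=z$. Fix a version of
\[
g(x,z)=f(x|z)\,\EE[w(Y)Y\,|\,X=x,Z=z],\qquad\text{and put}\qquad \Gamma_\theta(\Delta)=\EE[Z\,g(\theta^TZ+\Delta,Z)].
\]
Up to an additive constant, $R(\theta)$ equals $\EE[w(Y)Y\mathbf 1\{X<\theta^TZ\}]$. Hence
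\begin{equation}\label{eq:excess}
R(\theta')-R(\theta)=\EE\int_{\theta^TZ}^{\theta'^TZ}g(x,Z)\,dx .
\end{equation}
We write $\nabla R(\theta)=\Gamma_\theta(0)$. This is the usual gradient when $g$ is bounded and continuous in $x$.

Let $K$ be a continuous, bounded, even and integrable function with $\int K=1$. We say that $K$ has \emph{order} $\beta$ if $\int|u|^\beta|K(u)|du<\infty$ and $\int u^jK(u)du=0$ for $1\le j\le l$. An even Schwartz function whose Fourier transform equals one near zero has every order.

As in FNZ, the 0-1 loss is replaced by $w(Y)\int_{Y(X-\theta^TZ)/\delta}^\infty K$, where $\delta\in(0,1]$ is a bandwidth. Let $R^n_\delta(\theta)$ be the sample mean of this loss. The gradient of the loss and its expectation are
\begin{equation}\label{eq:G}
\zeta_\delta(\theta)=\frac{w(Y)YZ}\delta K\Big(\frac{X-\theta^TZ}\delta\Big),\qquad G_\delta(\theta)=\EE\zeta_\delta(\theta)=\int K(u)\Gamma_\theta(\delta u)\,du .
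\end{equation}

\subsection{One-pass algorithm}

For odd $J$, the \emph{$(J,N)$ median of means} of $JN$ numbers is the median of the averages over $J$ consecutive blocks of size $N$. Let $H_k$ keep the $k$ entries of a vector that are largest in absolute value and set the others to zero. Ties are broken by index, and $H_k$ is the identity if $k\ge d$. Let $\Pi$ be the Euclidean projection onto the ball of radius $r$.

\begin{algorithm}[ht]
\caption{One-pass estimator $\tilde\theta$}\label{alg}
\begin{algorithmic}
\STATE {\bf input:} bandwidth $\delta$, step size $\eta$, integers $k\ge1$ and $q\ge2$
\STATE $J\leftarrow2q+1$, \ $N\leftarrow\lfloor n/J\rfloor$, \ $T\leftarrow\lfloor\sqrt{N/2}\rfloor$, \ $\theta^0\leftarrow0$
\FOR{$t=1,\dots,T$}
\STATE $N_t\leftarrow\lfloor N/\{2(T-t+1)^2\}\rfloor$
\STATE $\hat G_t\leftarrow$ coordinatewise $(J,N_t)$ median of means of $\zeta_\delta(\theta^{t-1})$ on $JN_t$ unused observations
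\STATE $\theta^t\leftarrow\Pi H_k(\theta^{t-1}-\eta\hat G_t)$
\ENDFOR
\RETURN $\tilde\theta=\theta^T$, the last iterate
\end{algorithmic}
\end{algorithm}

The algorithm has enough data, because $\sum_tJN_t\le n\pi^2/12$. Its last batches are a constant fraction of the sample, so splitting costs no logarithmic factor. All iterates lie in $\Omega_k$.

\section{Theoretical properties}\label{sec:theory}

\subsection{Assumptions and upper bound}

\begin{assumption}\label{as:moment}
We have $\theta^*\in\Omega_s$, $f(x|z)\le p_{\max}$ and $\EE Z_j^2\le M$ for all $j$.
\end{assumption}

Put $\sigma^2=w_{\max}^2p_{\max}M\int K^2$. Conditioning on $Z$ shows that, for all $\theta$,
\begin{equation}\label{eq:var}
\EE\{a^T\zeta_\delta(\theta)\}^2\le\sigma^2/\delta\qquad\text{whenever }\EE(a^TZ)^2\le M .
\end{equation}
The next two assumptions depend on a sparsity \emph{level} $m\ge s$ and become stronger as $m$ grows. The constants satisfy $0<\rho_-\le\rho_+$ and $L>0$.

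\begin{assumption}\label{as:curv}
For every $\theta\in\Omega_m$,
\[
\ip{\nabla R(\theta)}{\theta-\theta^*}\ge\rho_-\norm{\theta-\theta^*}_2^2,\qquad\norm{\nabla R(\theta)}_{(m)}\le\rho_+\norm{\theta-\theta^*}_2 .
\]
\end{assumption}

\begin{assumption}\label{as:smooth}
For every $\theta\in\Omega_m$, the function $\Gamma_\theta$ is $l$ times differentiable and
\[
\norm{\Gamma_\theta^{(l)}(\Delta)-\Gamma_\theta^{(l)}(0)}_{(m)}\le L|\Delta|^{\beta-l}\qquad\text{for all }\Delta\in\RR .
\]
\end{assumption}

\begin{definition}
The class $\cP_m(s,\beta)$ consists of the distributions that satisfy Assumptions \ref{as:moment}--\ref{as:smooth} at level $m$. The class $\cP(s,\beta)$ consists of the members of $\cP_d(s,\beta)$ with $\EE ZZ^T\preceq MI$.
\end{definition}

Assumption \ref{as:curv} is weaker than strong convexity and smoothness of $R$ on sparse vectors, and it does not require a linear Bayes rule. Assumption \ref{as:smooth} is a moment version of a H\"older condition on $g(\cdot,z)$. The algorithm uses them only through the following property, which has other sufficient conditions as well.

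\begin{definition}
The \emph{descent condition} $\mathrm D(\delta,b,m)$ holds if, for every $\theta\in\Omega_m$ and $v=\theta-\theta^*$,
\[
\ip{G_\delta(\theta)}v\ge\frac{\rho_-}2\big(\norm v_2^2-b^2\big),\qquad\norm{G_\delta(\theta)}_{(m)}\le\rho_+\big(\norm v_2+b\big).
\]
\end{definition}

\begin{proposition}\label{prop:descent}
Let Assumption \ref{as:moment} hold, and let $m\ge s$ and $\delta\in(0,1]$. Consider three cases.
\begin{enumerate}
\item[(a)] Assumptions \ref{as:curv} and \ref{as:smooth} hold at level $m$, and $K$ has order $\beta$.
\item[(b)] We have $\norm{G_\delta(\theta^*)}_{(3m)}\le C_2\delta^\beta$ for a constant $C_2$. With probability at least $1/2$, all $\theta,\theta'\in\Omega_{3m}$ satisfy
\begin{equation}\label{eq:RSC}
\frac{\rho_-}2\norm{\theta'-\theta}_2^2\le R^n_\delta(\theta')-R^n_\delta(\theta)-\ip{\nabla R^n_\delta(\theta)}{\theta'-\theta}\le\frac{\rho_+}2\norm{\theta'-\theta}_2^2 .
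\end{equation}
\item[(c)] There is an intercept, $Z_1\equiv1$. Assumption \ref{as:curv} holds at level $m+1$ with radius $r+1$. The kernel is nonnegative and supported on $[-1,1]$.
\end{enumerate}
Then $\mathrm D(\delta,b,m)$ holds with $b=C\delta^\beta$ in case (a), with $b=C\{\delta^\beta+\sqrt{m/(n\delta)}\}$ in case (b), and with $b=\delta\rho_+/\rho_-$ in case (c).
\end{proposition}
\begin{proof}
This is proved in Section \ref{app:descent}.
\end{proof}

\begin{proposition}\label{prop:oracle}
Let $0<\eta\le\rho_-/(4\rho_+^2)$, $\gamma=\eta\rho_-/2$ and $A=\lceil1+16/\gamma^2\rceil$. Let $k\ge d\wedge As$ and $q\ge2\vee\log(d/k)$. Under Assumption \ref{as:moment} and $\mathrm D(\delta,b,3k)$, for every $n\ge1$,
\[
\big(\EE\norm{\tilde\theta-\theta^*}_2^q\big)^{1/q}\le C\Big(b+\sqrt{\frac{kq}{n\delta}}\Big),
\]
where $C$ depends only on $\eta$, $\rho_-$, $\sigma$ and $r$.
\end{proposition}
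\begin{proof}
This is proved in Section \ref{sec:proof-upper}.
\end{proof}

Balancing the two terms gives the main upper bound.

\begin{theorem}\label{thm:upper}
Take $\eta=\rho_-/(4\rho_+^2)$ and $k=As$, with $A$ as in Proposition \ref{prop:oracle}. Suppose that Assumption \ref{as:moment} and one of the cases (a), (b), (c) hold with $m=3k$; in case (c), put $\beta=1$. Let $q\ge2\vee\log(ed/s)$ be an integer with $sq\le n$, and let $\delta\in(0,1]$ satisfy $\delta\asymp(sq/n)^{1/(2\beta+1)}$.
\begin{enumerate}
\item For every $p\in[1,2]$,
\[
\big(\EE\norm{\tilde\theta-\theta^*}_p^q\big)^{1/q}\le Cs^{1/p-1/2}\Big(\frac{sq}n\Big)^{\beta/(2\beta+1)}.
\]
With probability at least $1-e^{-q}$, the error is at most $e$ times this bound. In particular, $q=2\vee\lceil\log(ed/s)\rceil$ gives
\[
\EE\norm{\tilde\theta-\theta^*}_p\lesssim s^{1/p-1/2}\Big(\frac{s\log(ed/s)}n\Big)^{\beta/(2\beta+1)}.
\]
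\item Algorithm \ref{alg} reads each observation at most once. It uses $O(nd)$ arithmetic operations and at most $n$ evaluations of $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
This is proved in Section \ref{sec:proof-upper}.
\end{proof}

\subsection{Minimax rate of convergence}\label{sec:minimax}

In all lower bounds we take $w\equiv2$. Every distribution that we construct has $\PP(Y=1)=1/2$, so this is also the weight $1/\PP(Y=y)$ used by FNZ. To ensure that the classes are rich enough, we suppose that $p_{\max}$, $M$, $L$, $\rho_+$ and $1/\rho_-$ exceed a constant depending only on $r$ and on the largest smoothness index in the statement.

\begin{theorem}\label{thm:lower}
Let $\beta\ge1$. For all $n\ge1$, $1\le s\le d$ and $p\in[1,2]$,
\[
\inf_{\hat\theta}\sup_{P\in\cP(s,\beta)}\PP_P\big(\norm{\hat\theta-\theta^*}_p\ge c\,\psi_p(s,\beta)\big)\ge\frac14 .
\]
\end{theorem}
\begin{proof}
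This is proved in Section \ref{sec:proof-lower}.
\end{proof}

When $n\lesssim s\log(ed/s)$, the zero estimator has error $O(\psi_p(s,\beta))$. Theorems \ref{thm:upper} and \ref{thm:lower} therefore show that, for $\beta\ge1$ and all $n$, $s$ and $d$,
\begin{equation}\label{eq:minimax}
\inf_{\hat\theta}\sup_P\EE_P\norm{\hat\theta-\theta^*}_p\asymp\psi_p(s,\beta).
\end{equation}
The supremum may be taken over $\cP(s,\beta)$, or over $\cP_m(s,\beta)$ for any $m\ge3As$.

\subsection{Comparison with related works}

Case (b) contains the setting of FNZ, provided their conditions are imposed at a sufficiently large constant multiple of $s$. Its first inequality is their bias bound, and \eqref{eq:RSC} is their RSC and RSM assumption. They allow the radius to grow, but \eqref{eq:RSC} at the points $0$ and $\pm re_1$ forces $r^2\le4w_{\max}\int|K|/\rho_-$. Thus $q\asymp\log d$ recovers their error bounds at their confidence level, without their assumption that the covariates are bounded. Their algorithm has of order $\log\{n/(s\log d)\}$ stages, each of which computes full-sample gradients. Ours costs as much as one such gradient, up to a constant.

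FNZ verify \eqref{eq:RSC} for a conditional mean model with sub-Gaussian covariates, under a condition that implies $n\gtrsim s^2/\delta^2$. Case (a) involves only the population and gives the optimal rate as soon as $n\gtrsim s\log(ed/s)$. Case (c) shows that, with an intercept, the exponent $1/3$ is attainable in linear time under no H\"older condition at all. This is larger than $\beta/(2\beta+1)$ whenever $\beta<1$.

\section{Adaptive estimation}\label{sec:adapt}

\subsection{Adaptation for unknown \texorpdfstring{$s$ and $\beta$}{s and beta}}

As FNZ point out, the pairs of tuning parameters for sparsity and bandwidth are not totally ordered, and this obstructs Lepski's method. We instead compare two candidates by the sign of the derivative of the risk at their midpoint, along the line joining them. This derivative is a scalar, so its estimation involves a bandwidth but no sparsity level.

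Fix $\varepsilon\in(0,1/2)$ and take two disjoint subsamples of size $n_1=\lfloor n/2\rfloor$. Define the grids
\[
\cK=\{2^j:0\le j\le\lceil\log_2d\rceil\},\qquad\cD=\{2^{-j}:0\le j\le\lceil\log_2n\rceil\}.
\]
\begin{enumerate}
\item \emph{Candidates.} For each $(k,\delta,\eta)\in\cK\times\cD\times\cD$, run Algorithm \ref{alg} on the first subsample with $q=2\vee\lceil\log(ed/k)+\log(2/\varepsilon)\rceil$. Call the outputs $\tilde\theta_1,\dots,\tilde\theta_Q$.
\item \emph{Tests.} Let $J'$ be the smallest odd integer with $J'\ge\log(2Q^2|\cD|/\varepsilon)$, and let $N'=\lfloor n_1/J'\rfloor$. If $N'=0$, return $\hat\theta=0$. Otherwise put $\tau(\delta)=2e\sigma/\sqrt{N'\delta}$. For $\tilde\theta_i\ne\tilde\theta_j$ and $\delta\in\cD$, let $T_{ij}(\delta)$ be the $(J',N')$ median of means, on the second subsample, of
\[
\frac{(\tilde\theta_i-\tilde\theta_j)^T}{\norm{\tilde\theta_i-\tilde\theta_j}_2}\,\zeta_\delta\Big(\frac{\tilde\theta_i+\tilde\theta_j}2\Big).
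\]
Find the smallest $\delta\in\cD$ with $|T_{ij}(\delta)|>\tau(\delta)$. If $T_{ij}(\delta)>0$ there, then $j$ \emph{beats} $i$; otherwise $i$ beats $j$. If there is no such $\delta$, or if $\tilde\theta_i=\tilde\theta_j$, neither beats the other. The rule is consistent because $T_{ji}=-T_{ij}$.
\item \emph{Selection.} Return $\hat\theta=\tilde\theta_{\hat\imath}$, where $\hat\imath$ is the first minimizer of
\[
D_i=\max\big\{\norm{\tilde\theta_i-\tilde\theta_j}_2:\ i\text{ does not beat }j\big\}.
\]
\end{enumerate}
The procedure needs the bounds $r$ and $\sigma$. It does not use $s$, $\beta$, $L$, $\rho_-$ or $\rho_+$. It costs $nd\{\log(nd)\}^{O(1)}$ operations.

\begin{theorem}\label{thm:adapt}
Let $K$ have every order and let $n\ge3$. For every $1\le s\le d$, $\beta>0$ and $P\in\cP(s,\beta)$, with probability at least $1-\varepsilon$,
\[
\norm{\hat\theta-\theta^*}_2\le C\Big(\frac{s\log\{ed/(s\varepsilon)\}+\log\log n}n\Big)^{\beta/(2\beta+1)}.
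\]
\end{theorem}
\begin{proof}
This is proved in Section \ref{app:adapt}.
\end{proof}

\subsection{Limits of adaptation}

The iterated logarithm in Theorem \ref{thm:adapt} cannot be removed, even if $s$ is known.

\begin{theorem}\label{thm:loglog}
Fix $1\le\beta_1<\beta_2$. There are $c>0$ and $n_0$ such that, for all $n\ge n_0$ and $1\le s\le d$,
\[
\inf_{\hat\theta}\sup_{\beta\in[\beta_1,\beta_2]}\sup_{P\in\cP(s,\beta)}\PP_P\bigg(\norm{\hat\theta-\theta^*}_2\ge c\Big(1\wedge\frac{s\log(ed/s)+\log\log n}n\Big)^{\beta/(2\beta+1)}\bigg)\ge\frac14 .
\]
\end{theorem}
\begin{proof}
This is proved in Section \ref{app:loglog}.
\end{proof}

Theorem \ref{thm:adapt} uses the $\ell_2$ loss and imposes its conditions in all directions. Neither feature can be dropped, even for adaptation between two known classes.

\begin{theorem}\label{thm:impossible}
Fix $1<\beta_1<\beta_2$ and consider either of the following settings:
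\begin{enumerate}
\item[(i)] $p\in[1,2)$ and $\mathcal C_1=\cP(1,\beta_1)$;
\item[(ii)] $p=2$ and $\mathcal C_1=\cP_m(1,\beta_1)$, where $m\ge1$ is any fixed integer.
\end{enumerate}
There are $\alpha,\nu>0$ with the following property. Put $s_1=1$, $s_2=\lceil n^\alpha\rceil$ and $\mathcal C_2=\cP(s_2,\beta_2)$. For all large $n$ and all $d$ with $s_2\le d\le\exp(n^\nu)$,
\[
\inf_{\hat\theta}\max_{j=1,2}\sup_{P\in\mathcal C_j}\PP_P\big(\norm{\hat\theta-\theta^*}_p\ge n^\nu\psi_p(s_j,\beta_j)\big)\ge\frac14 .
\]
\end{theorem}
\begin{proof}
This is proved in Section \ref{app:impossible}.
\end{proof}

By \eqref{eq:minimax}, each of the two rates is attainable on its own class, provided $m\ge3A$ in (ii). The factor $n^\nu$ is therefore a cost of adaptation. Remark \ref{rem:FNZ} shows that the distributions used in the proof also lie in the parameter spaces of FNZ. Hence no estimator attains their $\ell_2$ rate, or their $\ell_1$ rate, simultaneously over their spaces, even up to logarithmic factors.

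\section{Proof of main results}\label{sec:proofs}

\subsection{Proofs for the algorithm and upper bound}\label{sec:proof-upper}

We need a standard bound for the median of means and a deterministic bound for one step.

\begin{lemma}\label{lem:mom}
Let $\hat\mu$ be the $(J,N)$ median of means of i.i.d.\ variables with mean $\mu$ and variance at most $V$. Put $W=|\hat\mu-\mu|\sqrt{N/V}$. Then $\PP(W>t)\le(2/t)^J$ for $t\ge2$. If $J=2q+1$ and $q\ge2$, then $(\EE W^q)^{1/q}\le3$.
\end{lemma}
\begin{proof}
Each block average deviates from $\mu$ by more than $t\sqrt{V/N}$ with probability at most $t^{-2}$. If $W>t$, at least $(J+1)/2$ blocks do so. A union bound over sets of blocks gives the first claim. Integrating it, we get $\EE W^q\le2^q\{1+q/(J-q)\}\le2^{q+1}$.
\end{proof}

\begin{lemma}\label{lem:step}
Under the conditions of Proposition \ref{prop:oracle}, let $\theta\in\Omega_k$, $\xi\in\RR^d$ and $u=\theta-\eta\{G_\delta(\theta)+\xi\}$. Then
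\[
\norm{\Pi H_k(u)-\theta^*}_2\le(1-\gamma/4)\norm{\theta-\theta^*}_2+b+2\eta\norm\xi_{(3k)} .
\]
\end{lemma}
\begin{proof}
Let $I$ be the set of indices kept by $H_k$. Put $S^*=\supp\theta^*$ and $S=I\cup S^*\cup\supp\theta$, so that $|S|\le3k$. We have
\[
H_k(u)-\theta^*=(u-\theta^*)_{I\cup S^*}-u_{S^*\setminus I}.
\]
The last term vanishes if $k\ge d$. Otherwise $I\setminus S^*$ has at least $k-s\ge16s/\gamma^2$ elements, and each entry of $u$ on this set dominates each entry on $S^*\setminus I$ in absolute value. Therefore
\[
\norm{u_{S^*\setminus I}}_2\le\frac\gamma4\norm{u_{I\setminus S^*}}_2\le\frac\gamma4\norm{(u-\theta^*)_S}_2 .
\]
The map $\Pi$ is nonexpansive and fixes $\theta^*$, so in both cases
\begin{equation}\label{eq:HT}
\norm{\Pi H_k(u)-\theta^*}_2\le(1+\gamma/4)\norm{(u-\theta^*)_S}_2 .
\end{equation}
Put $v=\theta-\theta^*$. The descent condition and the inequality $2\eta^2\rho_+^2\le\gamma$ give
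\[
\norm{v-\eta G_\delta(\theta)_S}_2^2\le\norm v_2^2-2\gamma(\norm v_2^2-b^2)+\gamma(\norm v_2^2+b^2)=(1-\gamma)\norm v_2^2+3\gamma b^2 .
\]
Hence $\norm{(u-\theta^*)_S}_2\le(1-\gamma/2)\norm v_2+\sqrt{3\gamma}\,b+\eta\norm\xi_{(3k)}$. Insert this in \eqref{eq:HT} and use $\gamma\le1/8$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:oracle}]
If $N<2$, then $\tilde\theta=0$ and $n<5q$, so the claim follows from $\norm{\theta^*}_2\le r$ and $\delta\le1$. Assume $N\ge2$. Then
\[
N\ge\frac n{5q},\qquad T\ge\sqrt{N/8},\qquad N_t\ge1\vee\frac N{4(T-t+1)^2}.
\]
Let $\xi_t=\hat G_t-G_\delta(\theta^{t-1})$. The $t$th batch is independent of $\theta^{t-1}$. By \eqref{eq:var} and Lemma \ref{lem:mom}, applied conditionally, each coordinate of $\xi_t$ has $L^q$ norm at most $3\sigma/\sqrt{N_t\delta}$. H\"older's inequality gives $\norm{\xi_t}_{(3k)}\le(3k)^{1/2-1/q}\norm{\xi_t}_q$. Since $(d/k)^{1/q}\le e$, it follows that
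\[
\big(\EE\norm{\xi_t}_{(3k)}^q\big)^{1/q}\le\sqrt{3k}\Big(\frac d{3k}\Big)^{1/q}\frac{3\sigma}{\sqrt{N_t\delta}}\le6e\sigma(T-t+1)\sqrt{\frac{3k}{N\delta}} .
\]
We iterate Lemma \ref{lem:step} and apply Minkowski's inequality to obtain
\[
\big(\EE\norm{\tilde\theta-\theta^*}_2^q\big)^{1/q}\le(1-\gamma/4)^Tr+\frac{4b}\gamma+12e\eta\sigma\sqrt{\frac{3k}{N\delta}}\sum_{i\ge1}i(1-\gamma/4)^{i-1}.
\]
The series equals $16/\gamma^2$. The first term is at most $4r/(\gamma T)\le C\sqrt{q/n}$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
In each case of Proposition \ref{prop:descent}, both $b$ and $\sqrt{kq/(n\delta)}$ are $O((sq/n)^{\lambda(\beta)})$. Proposition \ref{prop:oracle} gives the moment bound for $p=2$. The error has at most $(A+1)s$ nonzero entries, so H\"older's inequality extends the bound to $p\in[1,2]$. The probability statement is Markov's inequality. Medians and $H_k$ can be computed by linear-time selection. Step $t$ thus costs $O(JN_td)$ operations, and $\sum_tJN_t\le n$.
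\end{proof}

\subsection{Proof of minimax lower bound}\label{sec:proof-lower}

We use two standard testing inequalities; see Chapter 2 of \citet{Tsybakov}. Suppose that $P_1,\dots,P_H$, with $H\ge2$, satisfy $n\KL(P_j,P_0)\le D$ for some $P_0$. By Fano's inequality, every test among them based on $n$ observations has maximal error probability at least $1-(D+\log2)/\log H$. By Pinsker's inequality, if $n\KL(P_1,P_0)\le1/2$, every test between $P_0$ and $P_1$ has maximal error probability at least $1/4$.

\medskip
\noindent{\bf Step 1: construction of the hypotheses.} Let $X\sim N(0,1)$, and let $Z_1,\dots,Z_d$ be uniform on $[-\sqrt3,\sqrt3]$, all independent. Then $\EE ZZ^T=I$ and $\EE(v^TZ)^4\le3\norm v_2^4$. Let $F=\frac14\tanh$. Fix an even $C^\infty$ function $\chi:\RR\to[0,1]$ that is supported on $[-1,1]$ and has $\chi(0)=1$. Put $A_0=2\norm{\chi'}_\infty\ge2$.

Given $\theta,\mu\in\RR^d$ and $\beta\ge1$, define
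\begin{equation}\label{eq:warp}
t=(\theta-\mu)^Tz,\qquad h(t)=A_0\big(|t|^{1/\beta}\vee|t|\big),\qquad U(x,z)=x-\mu^Tz-t\,\chi\Big(\frac{x-\theta^Tz}{h(t)}\Big).
\end{equation}
The last term is zero when $t=0$. Let $P_{\theta,\mu,\beta}$ be the law under which $\EE[Y|X,Z]=F(U(X,Z))$. The law $P_\mu:=P_{\mu,\mu,\beta}$ does not depend on $\beta$. The perturbation in \eqref{eq:warp} moves the decision boundary from $\mu^Tz$ to $\theta^Tz$. Its width is adjusted at each $z$ to the size of this displacement, so no bound on $\sup_z|t|$ is needed.

\begin{lemma}\label{lem:family}
Let $1\le\beta\le\bar\beta$, $\theta\in\Omega_s$ and $\mu\in\RR^d$. Under $P_{\theta,\mu,\beta}$, we have $\PP(Y=1)=1/2$, and the unique minimizer of $R$ is $\theta$. This law belongs to $\cP(s,\beta)$, with class constants depending only on $r$ and $\bar\beta$. Moreover,
\[
\KL(P_{\theta,\mu,\beta},P_\mu)\le3A_0\norm{\theta-\mu}_2^{1/\lambda(\beta)}.
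\]
\end{lemma}
\begin{proof}
This is proved in Section \ref{app:family}.
\end{proof}

\noindent{\bf Step 2: reduction to testing.} Put $\kappa=s\log(ed/s)$, so that $s\le\kappa\le d$. Let $a=c_1(1\wedge\kappa/n)^{\lambda(\beta)}$, where $0<c_1\le r/2$ and $3A_0c_1^2\le1/400$. Since $1/\lambda(\beta)\ge2$, every $s$-sparse $\theta$ with $\norm\theta_2=a$ satisfies
\[
n\KL(P_{\theta,0,\beta},P_0)\le\kappa/400 .
\]

If $\kappa<200$, compare $P_0$ with $P_{ae_1,0,\beta}$. Under one of them, any estimator has $\ell_p$ error at least $a/2$ with probability at least $1/4$. This suffices, because $s<200$.

If $\kappa\ge200$, let $s'=s\wedge\lfloor d/4\rfloor$, so that $s'\ge s/8$ and $d\ge4s'$. By Lemma 4.10 of \citet{Massart}, there are $H$ vectors $\omega_j\in\{0,1\}^d$, each with $s'$ ones, whose pairwise Hamming distances exceed $s'/2$ and for which
\[
\log H\ge0.233\,s'\log(d/s')\ge\kappa/70 .
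\]
The last step uses $\log(d/s')\ge\frac12\log(ed/s)$. The vectors $\theta_j=a\omega_j/\sqrt{s'}$ have pairwise $\ell_p$ distances at least $as^{1/p-1/2}/6$. By Fano's inequality, every test among the laws $P_{\theta_j,0,\beta}$ has maximal error probability at least $1-70/400-70\log2/200>1/2$. Apply this to the test that selects the $\theta_j$ nearest to $\hat\theta$. For some $j$, the error is at least $as^{1/p-1/2}/12$ with probability at least $1/2$. This proves Theorem \ref{thm:lower}.\qed

\section{Discussion}

For $\beta\ge1$, we have determined the minimax rate for the threshold parameter and the jointly adaptive $\ell_2$ rate at a fixed confidence level. Both are attained in linear or nearly linear time. Some questions remain. Theorem \ref{thm:impossible} shows that a polynomial loss is unavoidable, but it does not identify the best exponent. We do not claim that the term $s\log(1/\varepsilon)$ in Theorem \ref{thm:adapt} is optimal. Finally, our constants are conservative, and we have not studied the procedures numerically.

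\appendix

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:descent}}\label{app:descent}

Fix $\theta\in\Omega_m$ and put $v=\theta-\theta^*$. In cases (a) and (b) we find $B$ such that
\begin{equation}\label{eq:B}
\ip{G_\delta(\theta)}v\ge\rho_-\norm v_2^2-B\norm v_2,\qquad\norm{G_\delta(\theta)}_{(m)}\le\rho_+\norm v_2+B .
\end{equation}
This implies the descent condition with $b=B/\rho_-$, because $b\norm v_2\le(\norm v_2^2+b^2)/2$ and $\rho_-\le\rho_+$.

\emph{Case (a).} Let $a$ be an $m$-sparse unit vector. By Assumption \ref{as:smooth}, the function $a^T\Gamma_\theta(\Delta)$ differs from its Taylor polynomial of degree $l$ at zero by at most $L|\Delta|^\beta/l!$. By \eqref{eq:G} and the vanishing moments of $K$,
\[
\norm{G_\delta(\theta)-\nabla R(\theta)}_{(m)}\le\frac{L\delta^\beta}{l!}\int|u|^\beta|K(u)|\,du .
\]
The vector $v$ is $2m$-sparse, and $\norm\cdot_{(2m)}\le\sqrt2\norm\cdot_{(m)}$. Assumption \ref{as:curv} now gives \eqref{eq:B} with $B=C\delta^\beta$.

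\emph{Case (b).} Choose a set $S$ of size at most $3m$ that contains the supports of $\theta$ and $\theta^*$ and the indices of the $m$ largest entries of $G_\delta(\theta)$ in absolute value. Put $V=\{\nabla R^n_\delta(\theta)-\nabla R^n_\delta(\theta^*)\}_S$. On the event \eqref{eq:RSC}, we have $\ip Vv\ge\rho_-\norm v_2^2$. On the same event, the $C^1$ functions $R^n_\delta$ and $\rho_+\norm\cdot_2^2/2-R^n_\delta$ are both convex on the ball of radius $r$ in $\RR^S$. The gradient of this restriction of $R^n_\delta$ is then $\rho_+$-Lipschitz, as one sees by mollifying and bounding the Hessian. Thus $\norm V_2\le\rho_+\norm v_2$.

By \eqref{eq:var}, $\EE\norm{V-\EE V}_2^2\le12m\sigma^2/(n\delta)$. Hence $\norm{V-\EE V}_2\le6\sigma\sqrt{m/(n\delta)}$ with probability at least $2/3$. This event intersects the event \eqref{eq:RSC}. Since $G_\delta(\theta)_S=\EE V+G_\delta(\theta^*)_S$, any outcome in the intersection yields the deterministic inequalities \eqref{eq:B} with $B=C_2\delta^\beta+6\sigma\sqrt{m/(n\delta)}$.

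\emph{Case (c).} Since $Z_1\equiv1$, we have $\Gamma_\theta(\delta u)=\nabla R(\theta+\delta ue_1)$. Put $v_u=v+\delta ue_1$. For $|u|\le1$, Assumption \ref{as:curv} gives $\norm{\Gamma_\theta(\delta u)}_{(m)}\le\rho_+\norm{v_u}_2\le\rho_+(\norm v_2+\delta)$ and
\[
\ip{\Gamma_\theta(\delta u)}v\ge\rho_-\norm{v_u}_2^2-\delta\rho_+\norm{v_u}_2\ge\frac{\rho_-}2\Big(\norm{v_u}_2^2-\frac{\delta^2\rho_+^2}{\rho_-^2}\Big).
\]
Integrate both bounds against $K$. Since $K$ is an even probability density, $\int K(u)\norm{v_u}_2^2du\ge\norm v_2^2$, and the claim follows.\qed

\subsection{Proof of Lemma \ref{lem:family}}\label{app:family}

\emph{The minimizer and Assumptions \ref{as:moment} and \ref{as:curv}.} We have $U(-x,-z)=-U(x,z)$, so $\EE Y=0$. Also $U(\theta^Tz,z)=0$ and $\partial_xU\in[1/2,3/2]$. Thus $g(x,z)=2\varphi(x)F(U(x,z))$ has the sign of $x-\theta^Tz$, and
\[
2\varphi(x)F(|x-\theta^Tz|/2)\le|g(x,z)|\le|x-\theta^Tz| .
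\]
By \eqref{eq:excess}, $\theta$ is the unique minimizer of $R$. Assumption \ref{as:moment} is immediate. Proposition \ref{prop:verify} below gives Assumption \ref{as:curv} at level $d$.

\emph{Assumption \ref{as:smooth}.} We use the following elementary fact. Suppose that a function $\Lambda$ satisfies $\norm{\Lambda^{(j)}}_\infty\le C\bar h^{\beta-j}$ for $j=l,l+1$ and some $\bar h>0$. Since $0<\beta-l\le1$,
\begin{equation}\label{eq:interp}
|\Lambda^{(l)}(x+\Delta)-\Lambda^{(l)}(x)|\le2C\bar h^{\beta-l}\big(1\wedge|\Delta|/\bar h\big)\le2C|\Delta|^{\beta-l}.
\end{equation}
Fix $z$. If $t=0$ or $|t|\ge1$, the $x$-derivatives of $U$ of orders $1,\dots,l+1$ are bounded by a constant. So are those of $g$, and \eqref{eq:interp} applies with $\bar h=1$.

If $0<|t|<1$, put $\bar h=|t|^{1/\beta}$ and $\chi_z(x)=\chi((x-\theta^Tz)/(A_0\bar h))$. Then $g(x,z)=2\varphi(x)F(x-\mu^Tz)+\Lambda(x)$, where
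\[
\Lambda(x)=-2t\,\chi_z(x)\varphi(x)\int_0^1F'\big(x-\mu^Tz-u\,t\chi_z(x)\big)\,du .
\]
The first summand has bounded derivatives. The product and chain rules give $\norm{\Lambda^{(j)}}_\infty\le C|t|\bar h^{-j}=C\bar h^{\beta-j}$ for $0\le j\le l+1$, so \eqref{eq:interp} applies to $\Lambda$.

In all cases, the derivatives of $g(\cdot,z)$ up to order $l$ are bounded and the $l$th is H\"older of order $\beta-l$, with constants depending only on $\bar\beta$. We may therefore differentiate $\Gamma_{\theta'}$ under the expectation, for any $\theta'$. Since $\EE|a^TZ|\le\norm a_2$, Assumption \ref{as:smooth} holds at level $d$.

\emph{The divergence.} For two laws on $\{-1,1\}$ with means $y,y'\in[-1/2,1/2]$, the Kullback--Leibler divergence is at most the $\chi^2$ divergence, which satisfies
\begin{equation}\label{eq:bern}
\frac{(y-y')^2}{1-y'^2}\le\frac43(y-y')^2 .
\end{equation}
Given $Z=z$, the two regression functions differ by at most $|t|/4$, and only when $|X-\theta^Tz|\le h(t)$. This event has probability at most $1\wedge h(t)\le A_0|t|^{1/\beta}$. By the fourth moment bound,
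\[
\KL(P_{\theta,\mu,\beta},P_\mu)\le A_0\EE|(\theta-\mu)^TZ|^{2+1/\beta}\le3A_0\norm{\theta-\mu}_2^{2+1/\beta}.
\]
Finally, $2+1/\beta=1/\lambda(\beta)$.\qed

\subsection{Proofs for adaptive estimation}

\subsubsection{Proof of Theorem \ref{thm:adapt}}\label{app:adapt}

Put $\kappa=s\log\{ed/(s\varepsilon)\}+\log\log n\ge1$. Since $s\log(ed/s)\ge\log(ed)$, we have $J'\le C\kappa$. The error never exceeds $2r$, so we may assume that $\kappa\le cn$ for a small constant $c$. Then $n\ge1/c$ and $N'\ge n/(C\kappa)$.

\emph{Step 1: a good candidate.} Let $\eta_*$ be the largest element of $\cD$ not exceeding $\rho_-/(4\rho_+^2)$. For $c$ small enough, it exists and does not depend on $n$. Let $A$ be the corresponding constant of Proposition \ref{prop:oracle}. Let $k_*$ be the smallest element of $\cK$ with $k_*\ge d\wedge As$, and let $\delta_*$ be the largest element of $\cD$ not exceeding $(\kappa/n)^{1/(2\beta+1)}$. Then $s\le k_*\le2As$ and $\delta_*\asymp(\kappa/n)^{1/(2\beta+1)}$.

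Let $o$ be the index of the candidate computed with $(k_*,\delta_*,\eta_*)$. Its value of $q$ satisfies $k_*q\le C\kappa$ and $e^{-q}\le\varepsilon/2$. By Propositions \ref{prop:descent}(a) and \ref{prop:oracle} and Markov's inequality, there is $r_0=C(\kappa/n)^{\lambda(\beta)}$ such that:
\begin{itemize}
\item $\mathrm D(\delta,r_0,d)$ holds for every $\delta\le\delta_*$;
\item $\tau(\delta_*)\le r_0$;
\item $\norm{\tilde\theta_o-\theta^*}_2\le r_0$ with probability at least $1-\varepsilon/2$.
\end{itemize}

\emph{Step 2: the good candidate beats every distant one.} Condition on the first subsample. Since $\EE ZZ^T\preceq MI$, the bound \eqref{eq:var} holds for all unit vectors. Apply Lemma \ref{lem:mom} with $t=2e$ and take a union bound. With probability at least $1-Q^2|\cD|e^{-J'}\ge1-\varepsilon/2$, every $T_{ij}(\delta)$ is within $\tau(\delta)$ of the mean of the variables that it is computed from. We work on this event and on the event of Step 1.

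Suppose that $D=\norm{\tilde\theta_i-\tilde\theta_o}_2$ exceeds $D_*=8(\rho_++1)r_0/\rho_-$. Put
\[
u=(\tilde\theta_i-\tilde\theta_o)/D,\qquad\bar\theta=(\tilde\theta_i+\tilde\theta_o)/2\in\Omega_d,\qquad v=\bar\theta-\theta^* .
\]
Then $Du/2=v-(\tilde\theta_o-\theta^*)$, so $\norm v_2\ge D/2-r_0$. For $\delta\le\delta_*$, the descent condition gives
\begin{align*}
\frac D2\,u^TG_\delta(\bar\theta)&\ge\frac{\rho_-}2(\norm v_2^2-r_0^2)-\rho_+(\norm v_2+r_0)r_0\\
&=(\norm v_2+r_0)\Big\{\frac{\rho_-}2(\norm v_2-r_0)-\rho_+r_0\Big\}.
\end{align*}
The first factor is at least $D/2$. The second is at least $\rho_-D/4-2\rho_+r_0>2r_0$. Hence $u^TG_\delta(\bar\theta)>2\tau(\delta_*)$ for all $\delta\le\delta_*$. It follows that $T_{io}(\delta_*)>\tau(\delta_*)$, and that $T_{io}(\delta)>-\tau(\delta)$ for all $\delta\le\delta_*$ in $\cD$. The smallest bandwidth with $|T_{io}(\delta)|>\tau(\delta)$ is therefore at most $\delta_*$, and $T_{io}$ is positive there. So $o$ beats $i$.

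\emph{Step 3: selection.} Step 2 shows that $D_o\le D_*$, and therefore $D_{\hat\imath}\le D_*$. At least one of $o$ and $\hat\imath$ does not beat the other. Hence $\norm{\tilde\theta_{\hat\imath}-\tilde\theta_o}_2\le D_*$, and $\norm{\hat\theta-\theta^*}_2\le D_*+r_0$.\qed

\subsubsection{Proof of Theorem \ref{thm:loglog}}\label{app:loglog}

If $s\log(ed/s)\ge\log\log n$, the claim follows from Theorem \ref{thm:lower} at $\beta_1$. Otherwise put $x=(\log\log n)/n$ and
\[
H=1+\big\lfloor\{\lambda(\beta_2)-\lambda(\beta_1)\}\log_2(1/x)\big\rfloor .
\]
For large $n$, we have $\log H\ge\frac12\log\log n$. For $0\le j<H$, define $\beta_{(j)}\in[\beta_1,\beta_2]$ by $x^{\lambda(\beta_{(j)})}=2^{-j}x^{\lambda(\beta_1)}$. Let $a_j=c_1x^{\lambda(\beta_{(j)})}$, with $c_1$ as in Section \ref{sec:proof-lower}. By Lemma \ref{lem:family}, the law $P_{a_je_1,0,\beta_{(j)}}$ belongs to $\cP(s,\beta_{(j)})$, and
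\[
n\KL(P_{a_je_1,0,\beta_{(j)}},P_0)\le(\log\log n)/400 .
\]
The balls with centers $a_je_1$ and radii $a_j/4$ are disjoint, since $a_{j+1}=a_j/2$. By Fano's inequality, for large $n$ there is a $j$ under which $\hat\theta$ misses the $j$th ball with probability at least $1/2$. This proves the claim, because $s\log(ed/s)+\log\log n\le2nx$.\qed

\subsubsection{Proof of Theorem \ref{thm:impossible}}\label{app:impossible}

Write $\lambda_j=\lambda(\beta_j)$ and $s=s_2$. Let $\mathbf 1_s$ be the indicator vector of the first $s$ coordinates, and take
\[
\alpha=\frac12\min\Big\{\lambda_2-\lambda_1,\ \frac{\beta_1-1}{2\beta_1+1}\Big\}.
\]
In each setting we construct $P^{(1)}\in\mathcal C_1$ with parameter $0$ and $P_\mu\in\mathcal C_2$ with parameter $\mu$, such that
\begin{equation}\label{eq:pair}
n\KL(P^{(1)},P_\mu)\le1/2,\qquad\norm\mu_p\ge c\,s^\omega n^{-\lambda_1}.
\end{equation}
Here $\omega=1/p-1/2$ in (i) and $\omega=1/2-\lambda_1$ in (ii). In both settings, $\omega>0$ and $\omega\ge1/p-1/2$. Since $\lambda_j<1/2$, it follows that
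\[
\frac{\norm\mu_p}{\psi_p(1,\beta_1)}\ge\frac{c\,s^\omega}{\sqrt{\log(ed)}},\qquad\frac{\norm\mu_p}{\psi_p(s,\beta_2)}\ge\frac{c\,n^{\lambda_2-\lambda_1}}{\sqrt{s\log(ed)}}.
\]
For a small enough $\nu>0$ and large $n$, both ratios exceed $2n^\nu$. Under one of the two laws, any estimator has error at least $\norm\mu_p/2$ with probability at least $1/4$. It therefore suffices to establish \eqref{eq:pair}.

\emph{Setting (i).} Take $\mu=c_1n^{-\lambda_1}\mathbf 1_s/\sqrt s$ and $P^{(1)}=P_{0,\mu,\beta_1}$. Lemma \ref{lem:family} gives both class memberships and \eqref{eq:pair}.

\emph{Setting (ii).} A narrower perturbation is now allowed, because a sparse direction sees only a small part of $\mu$. Take
\[
h=(2ns)^{-1/(2\beta_1+1)},\qquad\mu=m^{-1/2}h^{\beta_1}\mathbf 1_s .
\]
Then $\norm\mu_2\asymp s^{1/2-\lambda_1}n^{-\lambda_1}$. By the choice of $\alpha$, uniformly over the support of $Z$,
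\begin{equation}\label{eq:small}
|\mu^Tz|/h\le\sqrt3\,s\,h^{\beta_1-1}\longrightarrow0 .
\end{equation}
In particular, $\norm\mu_2\to0$ and $P_\mu\in\mathcal C_2$ for large $n$. Keep the same law of $(X,Z)$, and define $P^{(1)}$ by the regression function
\[
\EE[Y|X=x,Z=z]=W(x,z):=F(x-\mu^Tz)+F(\mu^Tz)\chi(x/h).
\]
We have $|W|\le1/2$ and $W(-x,-z)=-W(x,z)$, so $\PP(Y=1)=1/2$. By \eqref{eq:bern},
\[
n\KL(P^{(1)},P_\mu)\le nh\norm\mu_2^2\le ns\,h^{2\beta_1+1}=1/2 .
\]

It remains to show that $P^{(1)}\in\cP_m(1,\beta_1)$ with parameter $0$. Note that $W(0,z)=0$. The $x$-derivative of the second summand of $W$ vanishes for $|x|>1$, and it tends to zero uniformly by \eqref{eq:small}. For large $n$, we thus have $0<\partial_xW\le1/2$ everywhere and $\partial_xW\ge F'(2)/2$ on $[-1,1]$. So $g=2\varphi W$ has the sign of $x$, and
\[
F'(2)\varphi(x)(|x|\wedge1)\le|g(x,z)|\le|x| .
\]
By \eqref{eq:excess}, the unique minimizer is $\theta^*=0$. Assumption \ref{as:moment} is immediate, and Proposition \ref{prop:verify} gives Assumption \ref{as:curv} at level $d$.

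For Assumption \ref{as:smooth}, let $l=\lceil\beta_1\rceil-1$ and write
\[
g(x,z)=2\varphi(x)F(x-\mu^Tz)+h^{-\beta_1}F(\mu^Tz)\Lambda(x),\qquad\Lambda(x)=2h^{\beta_1}\varphi(x)\chi(x/h).
\]
The first summand has bounded derivatives, so it satisfies the required bound at every level. The function $\Lambda$ satisfies \eqref{eq:interp} with $\bar h=h$. Let $\theta\in\Omega_m$, let $a$ be an $m$-sparse unit vector, and put $S=\supp\theta\cup\supp a$. The function $F$ is odd and $\frac14$-Lipschitz, and $Z_{S^c}$ is symmetric and independent of $Z_S$. Hence
\[
\big|\EE[F(\mu^TZ)\,|\,Z_S]\big|=\big|\EE[F(\mu^TZ)-F(\mu_{S^c}^TZ)\,|\,Z_S]\big|\le|\mu_S^TZ|/4 .
\]
Both $a^TZ$ and $\theta^TZ$ are functions of $Z_S$. Conditioning on $Z_S$ and applying the Cauchy--Schwarz inequality, we get
\[
h^{-\beta_1}\Big|\EE\big[a^TZ\,F(\mu^TZ)\{\Lambda^{(l)}(\theta^TZ+\Delta)-\Lambda^{(l)}(\theta^TZ)\}\big]\Big|\le Ch^{-\beta_1}\norm{\mu_S}_2|\Delta|^{\beta_1-l}.
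\]
Since $|S|\le2m$, we have $\norm{\mu_S}_2\le\sqrt2h^{\beta_1}$. Thus Assumption \ref{as:smooth} holds at level $m$, with a constant that does not depend on $m$.\qed

\begin{remark}\label{rem:FNZ}
The parameter space of FNZ requires that $\theta^*$ be $s$-sparse, that $\nabla^2R(\theta^*)\succeq\rho I$, and that
\[
\Big|\int a^Tz\,\big\{f^{(l)}(\theta^{*T}z+\Delta|y,z)-f^{(l)}(\theta^{*T}z|y,z)\big\}f(z|y)\,dz\Big|\le L|\Delta|^{\beta-l}
\]
for $y=\pm1$, all $\Delta$ and all $Cs$-sparse unit vectors $a$. Here $f(x|y,z)$ is the density of $X$ given $(Y,Z)$. All laws in our lower bounds meet these requirements for large $L$ and small $\rho$, provided $m\ge C$ in setting (ii). Indeed, they satisfy $f(x|y,z)f(z|y)=f(z)\{\varphi(x)+y\,g(x,z)/2\}$. The displayed bound thus follows from the smoothness of $\varphi$ and from Assumption \ref{as:smooth} at $\theta^*$. Moreover, $R$ is twice differentiable because $\partial_xg$ is bounded and continuous in $x$. Since $\norm{\theta^*}_2<r$, Assumption \ref{as:curv} at level $d$ gives $\nabla^2R(\theta^*)\succeq\rho_-I$.
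\end{remark}

\section{Verification of the assumptions in specific models}\label{app:verify}

In Example \ref{ex:manski}, the median restriction gives $(x-\theta^{*T}z)g(x,z)\ge0$. The following proposition turns a quantitative form of this inequality into Assumption \ref{as:curv}.

\begin{proposition}\label{prop:verify}
Suppose that $\norm{\theta^*}_2\le r$, and that $\EE(a^TZ)^2\ge1/M_0$ and $\EE(a^TZ)^4\le M_0^2$ for all unit vectors $a$. Put $B=3M_0^{5/2}r$. Suppose that, for all $x$ and all $z$ in the support of $Z$,
\[
(x-\theta^{*T}z)g(x,z)\ge0,\qquad|g(x,z)|\le c_+|x-\theta^{*T}z| .
\]
Suppose also that $|g(x,z)|\ge c_-|x-\theta^{*T}z|$ whenever $|x|\vee|\theta^{*T}z|\le B$. Then Assumption \ref{as:curv} holds at level $d$ with $\rho_-=c_-/(2M_0)$ and $\rho_+=c_+M_0$.
\end{proposition}
\begin{proof}
Let $\norm\theta_2\le r$ and $v=\theta-\theta^*$. The fourth moment bound implies $\EE ZZ^T\preceq M_0I$. For a unit vector $a$, we therefore have
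\[
|a^T\nabla R(\theta)|\le c_+\EE|a^TZ||v^TZ|\le c_+M_0\norm v_2 .
\]
Let $E=\{|\theta^TZ|\vee|\theta^{*T}Z|\le B\}$. Chebyshev's inequality gives $\PP(E^c)\le2M_0r^2/B^2=2/(9M_0^4)$. The variable $v^TZ\,g(\theta^TZ,Z)$ is nonnegative, so the Cauchy--Schwarz inequality yields
\[
\ip{\nabla R(\theta)}v\ge c_-\EE\big[(v^TZ)^2\mathbf 1_E\big]\ge c_-\Big(\frac1{M_0}-M_0\sqrt{\PP(E^c)}\Big)\norm v_2^2\ge\frac{c_-}{2M_0}\norm v_2^2 .\qedhere
\]
\end{proof}

In the toy example, $g(x,z)=2\varphi(x)\{2\Phi(x-\theta^{*T}z)-1\}$, where $\Phi$ is the standard normal distribution function. Proposition \ref{prop:verify} applies for every $r\ge\norm{\theta^*}_2$. All $x$-derivatives of $g$ are bounded uniformly in $z$, so Assumption \ref{as:smooth} holds at level $d$ for every $\beta$. The model therefore lies in $\cP(s,\beta)$ for every $\beta$, with constants depending only on $r$ and $\beta$.

\end{document}
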